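\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Jacobians with many subcovers and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Each non-constant map from a curve $W$ to a curve $Y$ contributes an isogeny factor $JY$ to the Jacobian $JW$. We call $Y$ a \textit{subcover} of $W$. Many of the known decompositions of Jacobians are assembled from subcovers. When a finite group acts on $W$, the Jacobians of the intermediate covers are related by the isogenies of Kani and Rosen \cite{kr}, and Carocca and Rodr\'\i guez \cite{cr} express all of them in terms of the factors of the group algebra decomposition \cite{lr}.

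These results say which factors appear, but they do not say how freely the factors can be chosen. In this paper we find the order of magnitude of that freedom for subcovers of bounded genus at least two. No group action is assumed.

The basic example is the fibre product over $\PP^1$ of $r$ general curves of genus two. Its Jacobian contains $r$ general abelian surfaces, and it has a map of degree $2^r$ to $\PP^1$. One might hope that a better chosen curve in the product of the $r$ curves would do the same at polynomial cost. We show that an exponential cost is unavoidable. Write $\gon(W)$ for the least degree of a non-constant map $W\to\PP^1$. We prove the following results.

\begin{enumerate}
\item \textit{For every complex curve $W$ and every $\gamma\ge2$, the subcovers of $W$ of genus between $2$ and $\gamma$ depend altogether on at most $C_\gamma\log\gon(W)$ moduli}, where $C_\gamma=O(\gamma^2\log\gamma)$ is explicit (Theorem \ref{thm:moduli}). The bound does not involve the genus of $W$, and the logarithm is optimal.
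\item \textit{A curve dominating $r$ very general curves, of any genera at least two, has gonality at least $e^{r/3000}$} (Corollary \ref{cor:general}).
\item \textit{A curve $W$ of genus $g$ has at most $C\log\gon(W)\log g$ subcovers of genus at least two with non-constant and independent moduli}, where $C$ is an absolute constant (Theorem \ref{thm:any}).
\end{enumerate}

By the theorem of de Franchis and Severi, a curve has finitely many subcovers of genus at least two, and Kani \cite{kani} bounded their number using idempotents of the Jacobian. Statement (1) is a counterpart of that theorem in which one counts moduli instead of subcovers.

For (2), looking at the Jacobian gives a lower bound for the genus which is linear in $r$. We know of no published bound, for the genus or for the gonality, that grows faster than polynomially in $r$. The closest results we know concern other targets. Voisin \cite{voisin} and Martin \cite{martin} bound the gonality of curves in a very general abelian variety, the latter linearly in the dimension. Chen and Martin \cite{cm} study the degree of irrationality of a product of two very general curves. Chen, Church and Zhao \cite{ccz} obtain multiplicative bounds for complete intersections of large degrees.

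The proof counts polynomials on a product of planes according to their leading terms along $W$. The variation of the subcovers limits the positivity of the conormal bundle of $W$, and this forces all but an exponentially small proportion of the coefficients of such a leading term to vanish. The origins of these techniques are given in Remarks \ref{rem:method} and \ref{rem:chains}.

The method does not reach elliptic subcovers, or factors of $JW$ that do not come from a subcover of the kind considered. In particular it does not settle the questions of Ekedahl and Serre \cite{es} on completely decomposable Jacobians. We have not tried to optimize the constants.

Section \ref{sec:prelim} contains notation and two lemmas. In Section \ref{sec:bound} we bound the gonality in terms of a conormal bundle. From this we deduce (1) and (2) in Section \ref{sec:indep}, and (3) in Section \ref{sec:any}. Section \ref{sec:jac} gives the consequences for Jacobians with group action. Two appendices give examples: the first shows that (1) has the right order, and the second explains the hypothesis in (3).

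\section{Preliminaries}
\label{sec:prelim}

Curves are smooth, connected and projective over $\C$. The canonical bundle of $Y$ is $\omega_Y$, and $\log$ is the natural logarithm.

For a vector bundle $E$ on a curve, $\mu_{\max}(E)$ is the largest slope of a non-zero subsheaf. If it is negative, then $H^0(E)=0$. In characteristic zero, semistability is preserved by tensor products, symmetric powers and finite pull-backs \cite[Chapter 3]{hl}. Hence
\begin{gather*}
\mu_{\max}(E\otimes E')=\mu_{\max}(E)+\mu_{\max}(E'),\qquad
\mu_{\max}(\Sym^bE)=b\,\mu_{\max}(E),\\
\mu_{\max}(f^*E)=\deg(f)\,\mu_{\max}(E).
\end{gather*}

Throughout, $k$ is a countable algebraically closed subfield of $\C$, for instance $\overline{\mathbb{Q}}$. A bar denotes algebraic closure in $\C$. A curve $Y$ of genus $\gamma\geq2$ gives a complex point of the moduli space $M_\gamma$. Let $k_Y$ be the algebraic closure of the field generated over $k$ by this point. Then $Y$ has a model over $k_Y$, and we put
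$$t(Y)=\trdeg_k k_Y\le 3\gamma-3 .$$
The \textit{number of moduli} of a collection $Y_1,\dots,Y_r$ is the transcendence degree over $k$ of the compositum of the $k_{Y_i}$. The curves are \textit{independent} over $k$ if this number equals $\sum t(Y_i)$.

These notions have the following meaning. Suppose that the $Y_i$ are the fibres, at a very general point, of families over an irreducible base $T$, all defined over $k$. Then the number of moduli is the dimension of the image of $T$ in $\prod M_{\gamma_i}$. The curves are independent when this image is dense in the product of its projections.

For a non-constant morphism $\varphi:W\to Z$ to a smooth variety, we write
$$N^*_\varphi=\ker(\varphi^*\Omega_Z\to\omega_W).$$
It is a subbundle of $\varphi^*\Omega_Z$.

\begin{lem}
\label{lem:lead}
Let $s$ be a section of a line bundle $\LL$ on $Z$, vanishing to order at least $j$ at every point of $\varphi(W)$. Then the terms of degree $j$ in the Taylor expansions of $s$ define a section
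$$s^{(j)}\in H^0(W,\Sym^jN^*_\varphi\otimes\varphi^*\LL).$$
It is zero if and only if $s$ vanishes to order at least $j+1$ along $\varphi(W)$. If $s$ has order at least $j+l$ at $\varphi(w)$, then $s^{(j)}$ has order at least $l$ at $w$.
\end{lem}

\begin{proof}
The terms of lower degree vanish, so $s^{(j)}$ is a well defined section of $\Sym^j\varphi^*\Omega_Z\otimes\varphi^*\LL$. Up to constants, its local coefficients are the pull-backs of the partial derivatives of $s$ of order $j$. This gives the last two assertions.

The partial derivatives of order $j-1$ vanish along $W$. Differentiating them along $W$ shows that the contraction of $s^{(j)}$ with $d\varphi$ is zero. Thus $s^{(j)}$ lies in the subbundle $\Sym^jN^*_\varphi\otimes\varphi^*\LL$ wherever $d\varphi\neq0$, and hence everywhere.
\end{proof}

A class $\xi\in H^1(Y,T_Y)$ defines an extension
$$0\to\OO_Y\to E_\xi\to\omega_Y\to0 .$$

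\begin{lem}
\label{lem:ext}
Let $Y$ have genus $\gamma\ge2$, and let $\Xi\subseteq H^1(Y,T_Y)$ be a subspace of dimension $t\geq1$. Then there is $\xi\in\Xi$ with $\mu_{\max}(E_\xi)\le 2\gamma-2-t/3$.
\end{lem}

\begin{proof}
Subsheaves of $E_\xi$ of rank two, and subsheaves of $\OO_Y$, have slope at most $\gamma-1$. This is at most $2\gamma-2-t/3$, because $t\le3\gamma-3$.

Any other non-zero subsheaf maps isomorphically onto $\omega_Y(-D)$ for an effective divisor $D$. Then $\xi$ lies in the kernel of $H^1(T_Y)\to H^1(T_Y(D))$, which has dimension at most $\deg D$. The union of these kernels over all $D$ of a given degree $l$ has dimension at most $2l$. So we can choose $\xi\in\Xi$ outside all the kernels with $\deg D<t/2$. For this $\xi$ the remaining subsheaves have degree at most $2\gamma-2-t/2$.
\end{proof}

\section{A lower bound for the gonality}
\label{sec:bound}

Let $f_i:W\to Y_i$, for $1\le i\le r$, be maps of degree $e_i\geq1$ to curves of genus $\gamma_i\ge2$. Let $\pi:W\to\PP^1$ have degree $d\geq1$. Put
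$$N^*=N^*_{(f_1,\dots,f_r,\pi)}=\ker\Big(\bigoplus_{i=1}^r f_i^*\omega_{Y_i}\oplus\pi^*\omega_{\PP^1}\longrightarrow\omega_W\Big).$$

Let $s_1,\dots,s_r$ be rational numbers with $0<s_i\le2\gamma_i-2$. We say that these maps \textit{admit the defects} $s_1,\dots,s_r$ if, for each $i$, the projection $N^*\to f_i^*\omega_{Y_i}$ factors through a vector bundle $E_i$ on $W$ with
$$\mu_{\max}(E_i)\le e_i(2\gamma_i-2-s_i).$$
In this situation we set
$$\eta_i=\frac{s_i}{2\gamma_i+1},\qquad \tau=\sum_i\eta_i,\qquad\sigma=\sum_i\eta_i^2 .$$

\begin{prop}
\label{prop:count}
Suppose that the maps admit the defects $s_1,\dots,s_r$. Then for every rational number $0<\varepsilon<1/3$,
$$d\ \ge\ \frac{\varepsilon\sigma}{2\tau+\varepsilon\sigma}\,
\exp\Big(\frac{2}{25}\Big(\frac13-\varepsilon\Big)^2\sigma\Big).$$
\end{prop}

\begin{proof}
\textit{Step 1: the ambient space.} Embed $Y_i$ by a line bundle of degree $2\gamma_i+1$, and project from a general linear space of codimension three. That space misses the tangent surface, so we obtain a morphism $u_i:Y_i\to\PP^2$ with nowhere vanishing differential. On $W$ there is then an exact sequence
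$$0\to C_i\to (u_if_i)^*\Omega_{\PP^2}\to f_i^*\omega_{Y_i}\to0$$
in which $C_i$ is a line bundle. Put $d_i=e_i(2\gamma_i+1)$ and $\rho_i=(2\gamma_i-2)/(2\gamma_i+1)$. Then $0<\eta_i\le\rho_i<1$ and
\begin{equation}
\label{eq:degrees}
\deg f_i^*\omega_{Y_i}=\rho_id_i,\qquad \deg C_i=-(3+\rho_i)d_i,\qquad \mu_{\max}(E_i)\le(\rho_i-\eta_i)d_i .
\end{equation}

Let $Z=(\PP^2)^r\times\PP^1$ and $\varphi=(u_1f_1,\dots,u_rf_r,\pi):W\to Z$. With $C=\bigoplus C_i$ we have an exact sequence
\begin{equation}
\label{eq:conormal}
0\to C\to N^*_\varphi\to N^*\to0 .
\end{equation}

Choose a positive integer $\Delta$ such that $n_i=\Delta\eta_i/d_i$ and $m=\Delta\varepsilon\sigma/d$ are integers. Let
$$\LL=\OO_Z(n_1,\dots,n_r,m),\qquad U=H^0(Z,\LL).$$
Let $M$ be the set of pairs $(a,b)$ of $r$-tuples of non-negative integers with $a_i+b_i\le n_i$ for all $i$. Then
$$\dim U=(m+1)\,|M|,\qquad \deg\varphi^*\LL=\Delta(\tau+\varepsilon\sigma).$$

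\smallskip
\textit{Step 2: leading coefficients.} Let $U^j\subseteq U$ consist of the sections vanishing to order at least $j$ along $\varphi(W)$. It is zero for large $j$. For $0\le\alpha\le j$, let $U^{j,\alpha}$ consist of those $s\in U^j$ for which $s^{(j)}$ lies in $(\Sym^\alpha C\cdot\Sym^{j-\alpha}N^*_\varphi)\otimes\varphi^*\LL$, and let $U^{j,j+1}=U^{j+1}$. By Lemma \ref{lem:lead} and \eqref{eq:conormal} there are injections
$$U^{j,\alpha}/U^{j,\alpha+1}\hookrightarrow H^0(\Sym^\alpha C\otimes\Sym^{j-\alpha}N^*\otimes\varphi^*\LL).$$
The map of sheaves $N^*\to\bigoplus f_i^*\omega_{Y_i}$ is injective, because $\pi^*\omega_{\PP^1}\to\omega_W$ is. We therefore get injections
\begin{equation}
\label{eq:inj}
U^{j,\alpha}/U^{j,\alpha+1}\hookrightarrow\bigoplus_{|a|=\alpha,\ |b|=j-\alpha}H^0(W,\LL_{a,b}),
\end{equation}
where
$$\LL_{a,b}=\varphi^*\LL\otimes\bigotimes_i\big(C_i^{a_i}\otimes f_i^*\omega_{Y_i}^{b_i}\big).$$
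There are two restrictions on the components of \eqref{eq:inj}.

First, the $(a,b)$ component is zero unless $(a,b)\in M$. Indeed, in affine coordinates $s$ is a polynomial of degree at most $n_i$ in the two variables of the $i$-th plane. So $s^{(j)}$ has degree at most $n_i$ in $(u_if_i)^*\Omega_{\PP^2}$. The $(a,b)$ component is obtained from the part of $s^{(j)}$ which has degree $a_i+b_i$ in this bundle for every $i$.

Secondly, the map $N^*\to\bigoplus f_i^*\omega_{Y_i}$ factors through the direct sum of the maps $E_i\to f_i^*\omega_{Y_i}$. So the $(a,b)$ component factors through the space of sections of
$$\varphi^*\LL\otimes\bigotimes_i\big(C_i^{a_i}\otimes\Sym^{b_i}E_i\big).$$
By \eqref{eq:degrees} and the equality $n_id_i=\Delta\eta_i$, the maximal slope of this bundle is at most
$$\Delta\Big(\varepsilon\sigma+\sum_i\eta_iX_i\Big),\qquad\text{where}\quad
X_i=1-(3+\rho_i)\frac{a_i}{n_i}+(\rho_i-\eta_i)\frac{b_i}{n_i}.$$
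Hence the component is zero unless $(a,b)$ belongs to
$$M'=\Big\{(a,b)\in M:\ \sum_i\eta_iX_i\ge-\varepsilon\sigma\Big\}.$$

For $(a,b)\in M$ we have $\deg\LL_{a,b}\le\Delta(2\tau+\varepsilon\sigma)$. Each $(a,b)$ occurs in \eqref{eq:inj} for exactly one pair $(j,\alpha)$. Adding dimensions, we obtain
\begin{equation}
\label{eq:count}
(m+1)\,|M|\le\big(\Delta(2\tau+\varepsilon\sigma)+1\big)\,|M'| .
\end{equation}

\smallskip
\textit{Step 3: the size of $M'$.} Give $M$ the uniform probability measure. The $X_i$ are independent and take values in $[-3,2]$. By symmetry, $a_i$, $b_i$ and $n_i-a_i-b_i$ all have mean $n_i/3$. So $X_i$ has mean $-\eta_i/3$, and $\sum\eta_iX_i$ has mean $-\sigma/3$.

Hoeffding's inequality \cite[Theorem 2]{hoeffding} states that a sum of independent variables, with values in intervals of lengths $l_i$, exceeds its mean by $x>0$ or more with probability at most $\exp(-2x^2/\sum l_i^2)$. With $l_i=5\eta_i$ and $x=(1/3-\varepsilon)\sigma$ it gives
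$$\frac{|M'|}{|M|}\le\exp\Big(-\frac{2}{25}\Big(\frac13-\varepsilon\Big)^2\sigma\Big).$$
Insert this in \eqref{eq:count}, divide by $\Delta|M|$, and let $\Delta\to\infty$. Since $m/\Delta=\varepsilon\sigma/d$, the result follows.
\end{proof}

The factor in front of the exponential can be removed by taking fibre powers.

\begin{thm}
\label{thm:key}
If the maps $f_1,\dots,f_r,\pi$ admit the defects $s_1,\dots,s_r$, then
$$\log\deg\pi\ \ge\ \frac{2}{225}\sum_{i=1}^r\Big(\frac{s_i}{2\gamma_i+1}\Big)^2 .$$
\end{thm}

\begin{proof}
Compose $\pi$ with automorphisms of $\PP^1$ to obtain maps $\pi_1,\dots,\pi_n$ with pairwise disjoint branch loci. Replacing $\pi$ by $\pi_l$ does not change $N^*$ or its projections to the $f_i^*\omega_{Y_i}$. The fibre product of the $\pi_l$ is smooth. Let $W'$ be a connected component of it, with projections $p_l:W'\to W$ and $\pi':W'\to\PP^1$. Then $\deg\pi'\le d^n$.

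We claim that the $rn$ maps $f_ip_l$, together with $\pi'$, admit the defects $s_i$, each repeated $n$ times. The equations of $W'$ in $W^n\times\PP^1$ show that $\omega_{W'}$ is the cokernel of
$$(\pi'^*\omega_{\PP^1})^{\oplus n}\to\bigoplus_lp_l^*\omega_W\oplus\pi'^*\omega_{\PP^1},\qquad
(\theta_l)_l\mapsto\Big((-d\pi_l(\theta_l))_l,\ \sum_l\theta_l\Big).$$
Let $((\beta_{il}),\theta)$ be a local section of the conormal bundle $N'^*$ of the new maps. Then for each $l$ there is a local section $\theta_l$ of $\pi'^*\omega_{\PP^1}$ such that
$$\sum_i df_i(\beta_{il})+d\pi_l(\theta_l)=0\quad\text{in } p_l^*\omega_W .$$
It is unique, since $d\pi_l$ is injective. This defines a map $N'^*\to p_l^*N^*$ compatible with the projections to the $(f_ip_l)^*\omega_{Y_i}$. So the bundles $p_l^*E_i$ prove the claim.

Proposition \ref{prop:count}, applied to $W'$, now gives
$$d^n\ge\frac{\varepsilon\sigma}{2\tau+\varepsilon\sigma}\exp\Big(\frac{2n}{25}\Big(\frac13-\varepsilon\Big)^2\sigma\Big).$$
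Take $n$-th roots, let $n\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{rem}
\label{rem:method}
The use of the law of large numbers for monomials on a product comes from Diophantine approximation, in particular from Faltings and W\"ustholz \cite{fw}. Bounding a space of sections by leading terms in symmetric powers of a conormal bundle is the device behind algebraization theorems such as those of Bost \cite{bost}. The last proof is an instance of the tensor power trick. In the next section we use the variation of the target to control a conormal bundle, in the manner of Clemens and Ein \cite{ein}.
\end{rem}

\section{Subcovers with independent moduli}
\label{sec:indep}

\begin{thm}
\label{thm:indep}
Let $Y_1,\dots,Y_r$ be subcovers of $W$, of genera $\gamma_i\ge2$, which are independent over $k$. Then
$$\sum_{i=1}^r\Big(\frac{t(Y_i)}{3\gamma_i-3}\Big)^2\le3000\,\log\gon(W).$$
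\end{thm}

\begin{proof}
Put $t_i=t(Y_i)$. We may discard the curves with $t_i=0$. Fix maps $f_i:W\to Y_i$ and a map $\pi:W\to\PP^1$ of degree $\gon(W)$. These curves and maps extend to families over $T=\operatorname{Spec}R$, for some smooth finitely generated $k$-subalgebra $R\subset\C$. The inclusion of $R$ is a complex point $o$ of $T$ lying over the generic point.

Consider the Kodaira--Spencer map
$$\kappa:T_o(T_\C)\to\bigoplus_iH^1(Y_i,T_{Y_i}).$$
By generic smoothness, its rank is the dimension of the image of $T$ in $\prod M_{\gamma_i}$, which is $\sum t_i$. For the same reason, the image $\Xi_i$ of its $i$-th component has dimension $t_i$. Hence the image of $\kappa$ is $\bigoplus\Xi_i$.

Fix $i$, and choose $\xi\in\Xi_i$ as in Lemma \ref{lem:ext}. Take a tangent vector whose image under $\kappa$ has $i$-th component $\xi$ and all other components zero. It gives first order deformations $\mathcal W$ of $W$ and $\mathcal Y_i$ of $Y_i$, and a morphism
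$$\mathcal W\to\mathcal Y_i\times\prod_{j\ne i}Y_j\times\PP^1$$
over the dual numbers which extends the given maps. The bundle $\Omega_{\mathcal Y_i/\C}|_{Y_i}$ is $E_\xi$. Put $F=\bigoplus_{j\ne i}f_j^*\omega_{Y_j}\oplus\pi^*\omega_{\PP^1}$. The differential of the morphism gives a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\to&\OO_W&\to&f_i^*E_\xi\oplus F&\to&f_i^*\omega_{Y_i}\oplus F&\to&0\\
&&\|&&\downarrow&&\downarrow&&\\
0&\to&\OO_W&\to&\Omega_{\mathcal W/\C}|_W&\to&\omega_W&\to&0 .
\end{array}
$$
By the snake lemma, the kernel of the middle arrow maps isomorphically onto $N^*$. Therefore $N^*\to f_i^*\omega_{Y_i}$ factors through $f_i^*E_\xi$, whose maximal slope is at most $e_i(2\gamma_i-2-t_i/3)$.

So the maps admit the defects $s_i=t_i/3$. Since $2\gamma_i+1\le5(\gamma_i-1)$, we have
$$\frac{s_i}{2\gamma_i+1}\ge\frac15\cdot\frac{t_i}{3\gamma_i-3}.$$
The result follows from Theorem \ref{thm:key}, because $225\cdot25/2<3000$.
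\end{proof}

\begin{cor}
\label{cor:general}
Let $(Y_1,\dots,Y_r)$ be a very general point of $\prod M_{\gamma_i}$, with all $\gamma_i\geq2$. Let $d$ be the least gonality of a curve dominating all the $Y_i$. Then
$$e^{r/3000}\le d\le\prod_i\gon(Y_i).$$
\end{cor}

\begin{proof}
The $Y_i$ are independent over $\overline{\mathbb Q}$ and $t(Y_i)=3\gamma_i-3$, so Theorem \ref{thm:indep} gives the lower bound. For the upper bound, normalize a component of a fibre product over $\PP^1$.
\end{proof}

We now remove the hypothesis of independence. For $\gamma\ge2$ put
$$C_\gamma=3000\,(3\gamma-3)^2\big(1+\log(3\gamma-3)\big).$$

\begin{thm}
\label{thm:moduli}
Let $W$ be any curve. Then the collection of all subcovers of $W$ of genus between $2$ and $\gamma$ has at most $C_\gamma\log\gon(W)$ moduli.
\end{thm}

\begin{proof}
Call this collection $\mathcal S$. It is finite, by the theorem of de Franchis and Severi. Let $\ell=3\gamma-3$. We construct countable algebraically closed fields
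$$k=k^{(\ell)}\subseteq k^{(\ell-1)}\subseteq\dots\subseteq k^{(0)}$$
such that each member of $\mathcal S$ has at most $t$ moduli over $k^{(t)}$.

Suppose that $k^{(t)}$ has been constructed, with $t\ge1$. Among the members of $\mathcal S$ with exactly $t$ moduli over $k^{(t)}$, choose a maximal subset which is independent over $k^{(t)}$. Let $r_t$ be its size. Let $k^{(t-1)}$ be the algebraic closure of the field generated over $k^{(t)}$ by the moduli of these $r_t$ curves. By maximality, no member of $\mathcal S$ has $t$ moduli over $k^{(t-1)}$.

Theorem \ref{thm:indep}, over the field $k^{(t)}$, gives $r_tt^2/\ell^2\le3000\log\gon(W)$. All members of $\mathcal S$ are defined over $k^{(0)}$, and
$$\trdeg_kk^{(0)}=\sum_{t=1}^\ell r_t\,t\le3000\,\ell^2\log\gon(W)\sum_{t=1}^\ell\frac1t\le C_\gamma\log\gon(W).$$
This proves the theorem.
\end{proof}

\section{Subcovers of arbitrary genera}
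\label{sec:any}

Theorem \ref{thm:indep} gives little weight to a subcover of large genus with few moduli. In this section we bound the number of independent subcovers without any restriction on their genera.

All subfields of $\C$ below are countable. The \textit{locus} of a complex point over an algebraically closed field $L$ is the smallest subvariety defined over $L$ that contains it. A point of a variety is \textit{generic} over $L$ if its locus is the whole variety. We say \textit{free} for algebraically independent. Recall that a subvariety defined over two fields is defined over their intersection.

\begin{rem}
\label{rem:chains}
The idea of fixing some factors, and studying the variety swept out by the curve as the others move, is due to Pirola \cite{pirola}. Lemma \ref{lem:volume} adapts the argument with chains of curves by which Nadel \cite{nadel} and Campana \cite{campana} bounded the degree of Fano manifolds.
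\end{rem}

\begin{lem}
\label{lem:cover}
Let $Z$ be a smooth projective variety over an algebraically closed field $L\subset\C$. Let $\varphi:W\to Z_\C$ be non-constant, and suppose that its image contains a point which is generic over $L$. Then $N^*_\varphi$ is a subsheaf of a trivial bundle.

If moreover $Z$ is a product of $n$ curves of genus at least two, all dominated by $W$ through $\varphi$, then $n\le704\log\gon(W)$.
\end{lem}

\begin{proof}
As in the proof of Theorem \ref{thm:indep}, extend $\varphi$ to a morphism $\mathcal W\to Z$, where $\mathcal W$ is a family of curves over a smooth $L$-variety and $W$ is a fibre over the generic point. This morphism is dominant. By generic smoothness, $\varphi^*\Omega_Z\to\Omega_{\mathcal W}|_W$ is injective. It carries $N^*_\varphi$ into the kernel of $\Omega_{\mathcal W}|_W\to\omega_W$, which is trivial.

In the second case, take $\pi$ of degree $\gon(W)$. The bundle $N^*$ of Section \ref{sec:bound} is an extension of a subsheaf of $\pi^*\omega_{\PP^1}$ by $N^*_\varphi$, so $\mu_{\max}(N^*)\le0$. Taking $E_i=N^*$, we see that the maps admit the defects $2\gamma_i-2$. Theorem \ref{thm:key} gives $\log\gon(W)\ge\frac2{225}\big(\frac25\big)^2n\geq n/704$.
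\end{proof}

\begin{lem}
\label{lem:volume}
Let $Z$ be a smooth projective variety of dimension $c\ge1$ over an algebraically closed field $L\subset\C$, and let $H$ be a nef line bundle on $Z$. Suppose that the image of $\varphi:W\to Z_\C$ contains points $P$ and $Q$, each generic over $L$, such that $\overline{L(P)}\cap\overline{L(Q)}=L$. Then
$$H^c\le(c\,\deg\varphi^*H)^c .$$
\end{lem}

\begin{proof}
Choose points $P_0=P,P_1,\dots,P_c$ successively, so that $(P_{i-1},P_i)$ is conjugate to $(P,Q)$ under $\Aut(\C/L)$ and $P_i$ is free from $P_0$ over $L(P_{i-1})$. Let $V_i$ be the locus of $P_0$ over $\overline{L(P_i)}$.

By freeness, $V_{i-1}$ is also the locus of $P_0$ over $\overline{L(P_{i-1},P_i)}$, so $V_{i-1}\subseteq V_i$. If the two are equal, this variety is defined over $\overline{L(P_{i-1})}\cap\overline{L(P_i)}=L$, and so it is $Z$. Therefore $V_c=Z$. Counting transcendence degrees, we see that $P_c$ is generic over $\overline{L(P_0)}$.

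Let $\delta=\deg\varphi^*H$. Consecutive points $P_{i-1},P_i$ lie on a conjugate of the curve $\varphi$. This conjugate has $H$-degree $\delta$, and Lemma \ref{lem:cover} applies to it. Let $s\neq0$ be a section of $H^{\otimes l}$, and let $j$ be its order at a general point of that curve. Then $s^{(j)}\ne0$. Embedding the conormal bundle in a trivial bundle, we obtain a non-zero section of a line bundle of degree $l\delta$. By Lemma \ref{lem:lead}, it has a zero of order at least $\operatorname{ord}_{P_{i-1}}s-j$. Hence
\begin{equation}
\label{eq:drop}
\operatorname{ord}_{P_i}s\ \ge\ j\ \ge\ \operatorname{ord}_{P_{i-1}}s-l\delta .
\end{equation}

Suppose that $H^c>(c\delta)^c$. By asymptotic Riemann--Roch, for large $l$ there is a non-zero section $s$ of $H^{\otimes l}$, defined over $\overline{L(P_0)}$, with order greater than $cl\delta$ at $P_0$. By \eqref{eq:drop} it vanishes at $P_c$. This is impossible, since $P_c$ is generic over $\overline{L(P_0)}$.
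\end{proof}

\begin{thm}
\label{thm:any}
Let $W$ have genus $g$. Let $Y_1,\dots,Y_r$, with $r\geq1$, be subcovers of genus at least two which are independent over $k$ and satisfy $t(Y_i)\ge1$. Then there is an integer $n$ with $1\le n\le704\log\gon(W)$ such that
$$r\le3n+n\log_2(2n^2g).$$
In particular $r\le C\log\gon(W)\log g$ for an absolute constant $C$.
\end{thm}

\begin{proof}
Put $k_i=k_{Y_i}$, and fix a model of $Y_i$ over $k_i$. For a set $S$ of indices, let $k_S$ be the algebraic closure of the compositum of $k$ and the $k_i$ with $i\in S$. Let $f_S:W\to Y_S=\prod_{i\in S}Y_i$ be the product of the given maps. Choose an algebraically closed field $K$, containing all the $k_i$, over which $W$ and these maps are defined. Let $(x,y)$ be a generic point of $W\times W$ over $K$.

\smallskip
\textit{Step 1: two sets of indices.} Choose $I$ maximal such that $f_I(x)$ is generic in $Y_I$ over $k_I$. Every singleton has this property. By Lemma \ref{lem:cover}, the number $n=|I|$ satisfies $1\le n\le704\log\gon(W)$. Put $p=f_I(x)$ and $q=f_I(y)$.

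Choose $J$, disjoint from $I$, maximal such that $k_J$ is free from $k_I(p,q)$ over $k$. Adjoin the remaining fields $k_j$ to $k_{I\cup J}$ one at a time. Each step lowers the transcendence degree of $(p,q)$. Indeed, if some step did not, then the independence of the $k_i$ would make that $k_j$ free from $k_{I\cup J}(p,q)$ over $k$, and $J$ would not be maximal. There are therefore at most $2n$ steps, and
\begin{equation}
\label{eq:J}
|J|\ge r-3n .
\end{equation}

For $j\in J$, the point $p$ is still generic in $Y_I$ over $k_{I\cup\{j\}}$. By the maximality of $I$, the point $f_j(x)$ is algebraic over $k_{I\cup\{j\}}(p)$. The same holds for $f_j(y)$ and $q$.

\smallskip
\textit{Step 2: the ground field.} Put
$$A=\overline{k_I(p)},\qquad B=\overline{k_I(q)},\qquad L_0=A\cap B,\qquad L=\overline{L_0k_J}.$$
Since $\overline{K(x)}\cap\overline{K(y)}=K$, we have $L\subseteq K$.

Let $P=f_{I\cup J}(x)$ and $Q=f_{I\cup J}(y)$. We claim that $\overline{L(P)}\cap\overline{L(Q)}=L$. Let $u$ belong to this intersection, and let $z$ be a transcendence basis of $k_J$ over $k$. By Step 1, $u$ is algebraic over $A(z)$ and over $B(z)$, while $z$ is algebraically independent over $AB$. So the loci of $(u,z)$ over $A$, over $B$ and over $\overline{AB}$ all have dimension $|z|$, and they coincide. This variety is then defined over $L_0$. Hence $u$ is algebraic over $L_0(z)$, as claimed.

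\smallskip
\textit{Step 3: a tower of covers.} We show that
\begin{equation}
\label{eq:tower}
[L(P):L(p)]\ge2^{|J|}.
\end{equation}
Let $J'\subset J$, let $j\in J\setminus J'$, and put $P'=f_{I\cup J'}(x)$. It suffices to show that $f_j(x)$ is not rational over $L(P')$.

Put $L'=\overline{L_0k_{J'}}$. The point $P'$ is algebraic over $L'(p)$, and $p$ has the same transcendence degree over $L'$ as over $L$. So the locus $F'$ of $P'$ over $L$ is defined over $L'$.

If $f_j(x)$ were rational over $L(P')$, it would define a rational map from $F'$ to $Y_j$. This map is not constant, since $f_j(x)$ is not defined over $K$. It is then non-constant on some irreducible curve in $F'$ defined over $L'$. The normalization of that curve dominates all conjugates of $Y_j$ under $\Aut(\C/L')$. By the theorem of de Franchis and Severi there are finitely many such conjugates, so $k_j\subseteq L'$. This is impossible, because $k_j\ne k$ and $k_j$ is free from $L'$ over $k$.

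\smallskip
\textit{Step 4: conclusion.} The points $P$ and $Q$ are conjugate over $K$, so they have the same locus over $L$. Let $Z$ be a resolution of this locus over $L$. Its dimension $c$ satisfies $1\le c\le n$, and $f_{I\cup J}$ lifts to a morphism $\varphi:W\to Z_\C$.

Let $H$ be the pull-back to $Z$ of the canonical bundle of $Y_I$, which is ample on $Y_I$. Then $H$ is nef, $H^c\ge2^{|J|}$ by \eqref{eq:tower}, and $\deg\varphi^*H\le n(2g-2)$ by Riemann--Hurwitz. By Step 2 we may apply Lemma \ref{lem:volume}, which gives $2^{|J|}\le(2n^2g)^n$. Together with \eqref{eq:J}, this is the first assertion. The second follows because $2\le\gon(W)\le g$.
\end{proof}

\section{An application: the factors of a Jacobian}
\label{sec:jac}

Let $J_\gamma W\subseteq JW$ be the sum of the abelian subvarieties $f^*JY$, taken over all subcovers $f:W\to Y$ of genus between $2$ and $\gamma$.

\begin{prop}
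\label{prop:jac}
There is an algebraically closed subfield of $\C$, of transcendence degree at most $C_\gamma\log\gon(W)$ over $\mathbb Q$, over which $J_\gamma W$ and all its isogeny factors are defined.
\end{prop}

\begin{proof}
By Theorem \ref{thm:moduli} with $k=\overline{\mathbb Q}$, the product of the Jacobians $JY$ is defined over such a field. In characteristic zero, the algebraic subgroups of an abelian variety do not change under extension of an algebraically closed ground field. So every quotient of the product is defined over the same field. The variety $J_\gamma W$ and its isogeny factors are such quotients.
\end{proof}

Now let a finite group $G$ act on $W$, and write $W_H=W/H$ for a subgroup $H$. Let $B_1,\dots,B_v$ be the factors of $JW$ associated to the rational irreducible representations of $G$. Let $V_j$ be a complex irreducible constituent of the $j$-th representation, and let $m_j$ be its Schur index. By \cite[Proposition 5.2]{cr},
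\begin{equation}
\label{eq:cr}
JW_H\sim\prod_{j=1}^vB_j^{\dim V_j^H/m_j}.
\end{equation}

\begin{cor}
\label{cor:group}
Consider all the factors $B_j$ such that $V_j^H\neq0$ for some subgroup $H$ with $W_H$ of genus between $2$ and $\gamma$. Consider also all the Prym varieties $P(W_H/W_N)$, for such $H$ and for $H\subseteq N\subseteq G$. These abelian varieties are defined over a common field of transcendence degree at most
$$C_\gamma\log\big(|G|\gon(W_G)\big).$$
In particular, for Galois covers of $\PP^1$ they depend on at most $C_\gamma\log|G|$ moduli, whatever the number of branch points.
\end{cor}

\begin{proof}
Each Prym variety lies in $JW_H$, and each $B_j$ is an isogeny factor of some $JW_H$ by \eqref{eq:cr}. So all of them are isogeny factors of $J_\gamma W$. Apply Proposition \ref{prop:jac} and the inequality $\gon(W)\le|G|\gon(W_G)$.
\end{proof}

\appendix
\section{An example}

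Fix $\gamma\geq2$. Let $h_1,\dots,h_r$ be monic polynomials of degree $2\gamma+2$ whose roots, taken together, are algebraically independent over $k$. Let $W$ be the curve with function field
$$\C\big(x,\sqrt{h_1(x)},\dots,\sqrt{h_r(x)}\big).$$
The group $(\mathbb Z/2\mathbb Z)^r$ acts on $W$ with quotient $\PP^1$, so $\gon(W)\le2^r$. The curves $y^2=h_i(x)$ are independent subcovers of genus $\gamma$, each with $2\gamma-1$ moduli.

For $d\geq2$, let $m_\gamma(d)$ be the largest number of moduli of the subcovers of genus between $2$ and $\gamma$ of a curve of gonality at most $d$. This example and Theorem \ref{thm:moduli} give
$$(2\gamma-1)\lfloor\log_2d\rfloor\ \le\ m_\gamma(d)\ \le\ C_\gamma\log d .$$

The genus of $W$ is $1+2^{r-1}(r(\gamma+1)-2)$. So the largest possible $r$ in Theorem \ref{thm:any}, among curves of genus at most $g$, lies between constant multiples of $\log g$ and $(\log g)^2$. We do not know its exact order.

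\section{Another example: partial independence}

Let $G=(\mathbb Z/2\mathbb Z)^n$ with $n\ge2$, and put $r=2^n-1$. Choose $4r$ points of the affine line which are algebraically independent over $k$. Let $W$ be the $G$-cover of $\PP^1$ branched at these points in which each non-zero element of $G$ is the local monodromy at four of them.

A non-trivial character of $G$ is non-trivial on $2^{n-1}$ elements. So the $r$ subgroups of index two give hyperelliptic subcovers $Y_1,\dots,Y_r$, each with $2^{n+1}$ branch points. Each $Y_i$ has genus $r$ and $t(Y_i)=2r-1$. Moreover
$$JW\sim JY_1\times\dots\times JY_r ,$$
so $W$ has genus $g=r^2$.

Since $t(Y_i)\ge r$, we can choose one element in each field $k_{Y_i}$ so that these $r=\sqrt g$ elements are algebraically independent over $k$. Thus in Theorem \ref{thm:any} it would not be enough to ask for one independent modulus from each subcover.

\end{document}
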